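\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{op}{Open Problem}
\newcommand{\A}{\mathcal{A}}

\title{\MakeUppercase{Local Routing in Plane Graphs:\\ Headers Must Grow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{local} routing algorithm forwards a packet using the coordinates of the destination, the current vertex, its neighbours and the previous vertex, together with a rewritable header. One header bit is known to suffice on convex subdivisions, whereas face routing on general plane graphs keeps whole coordinates in the header. We show that no constant number of bits suffices on plane graphs: a deterministic algorithm needs $\Omega(\log\log n)$ bits to guarantee delivery on $n$ vertices, however slowly it routes. Our main result is an exponentially larger bound, $\Omega(\sqrt{\log n})$ bits, for \emph{self-stabilizing} algorithms, which must deliver whatever the header initially contains. It follows from a new theorem on mazes: every $q$-state automaton with a compass has a periodic run that misses the exit in a plane maze with $q^{O(\log q)}$ junctions, corners and dead ends.
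\end{abstract}

\section{Introduction}

Position-based routing replaces routing tables by geometry. The network is a \emph{plane graph},\footnote{A plane graph is a connected graph whose vertices are points in $\mathbb{R}^2$ and whose edges are non-crossing line segments.} and each vertex knows only where it and its neighbours are. Anything else that the algorithm wants to remember must travel with the packet. This paper asks how much has to travel.

A \emph{local routing algorithm with $q$ headers} is a function with five arguments: the destination $t$, the current vertex $v$, its set of neighbours $N(v)$, the previous vertex (if any), and a header in $\{1,\ldots,q\}$. It returns a vertex of $N(v)$ and a new header. The function is arbitrary, and it may be designed for a given bound on the number of vertices. The source is not an argument, so an algorithm that uses the source must pay for it in the header. The algorithm \emph{works} for $G$ if, for all vertices $s$ and $t$, a packet created at $s$ with header $1$ reaches $t$. It is \emph{self-stabilizing} on $G$ if the packet reaches $t$ from every vertex, with every previous vertex and every header. This is the guarantee that one wants if headers can be corrupted, or can go stale when links change.

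With well-shaped faces, very little memory is needed. Bose \emph{et al.}\ \cite{convex} route on all triangulations with no header. Bose, Durocher, Mondal, Peabody, Skala and Wahid \cite{onebit} route on all convex subdivisions with one bit, without using the previous vertex, and on all monotone subdivisions with the previous vertex and no header. For arbitrary plane graphs there is face routing \cite{ksu,bmsu}, whose header holds a constant number of points. One can also step cyclically through a universal exploration sequence \cite{koucky,braverman}. This uses $O(\log n)$ bits on $n$-vertex graphs and is self-stabilizing. These results leave open whether a constant number of bits is enough for all plane graphs.

Lower bounds are known for walkers that cannot see coordinates. Without any geometry, a $q$-state automaton can be trapped in a planar graph of size $O(q)$ \cite{fippp}; see also \cite{rollik}. A compass makes trapping much harder \cite{bk}, because the automaton can count how far it has turned, and the total turning around a cycle in the plane is fixed. Budach \cite{budach} proved that every finite automaton with a compass can nevertheless be trapped. The bounds that we know of on the size of such traps are exponential in a power of $q$ \cite{abr}.

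We first show that coordinates do not help. Every algorithm with $q$ headers fails on a plane graph with $2^{O(q\log q)}$ vertices (Theorem~\ref{thm:any}), and also on some unit disk graph.\footnote{In a unit disk graph, two points are adjacent exactly when their distance is at most $1$.} So a constant number of bits is not enough. The combinatorial content of this first theorem is a form of Budach's theorem. We give a short proof of it, since we need the construction later.

We then break the exponential barrier for self-stabilizing algorithms. Every algorithm with $q$ headers fails to be self-stabilizing on a plane graph with only $q^{O(\log q)}$ vertices (Theorem~\ref{thm:stab}). The graphs in both theorems have maximum degree $3$, axis-parallel edges and integer coordinates. The coordinates come from Ramsey's theorem and are very large.

\section{Hiding the Coordinates}

In a \emph{compass graph}, each half-edge is labelled north, east, south or west. The two halves of an edge have opposite labels, and the labels at a vertex are distinct. We allow unmatched half-edges, called \emph{stubs}. To \emph{cap} a stub is to end it at a new leaf.

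The \emph{turning} of a walk is measured in full turns: a left turn counts $1/4$, a right turn $-1/4$, and a reversal $-1/2$. The labels order the half-edges around each vertex, and so they define faces. We walk along a face with the face on our left, reversing at leaves and at the ends of stubs. A finite connected compass graph is \emph{drawable} if this embedding is planar and every face has turning $1$, except for one \emph{outer} face with turning $-1$. A \emph{maze} is a drawable compass graph without stubs, together with a leaf on its outer face, called the \emph{exit}. By Tamassia's theorem on orthogonal representations \cite{tamassia}, every maze has a crossing-free drawing in which each edge is a segment pointing in its labelled direction.

An \emph{automaton} has a finite set $Q$ of states. For each nonempty set $D$ of directions it has a \emph{first move} in $D\times Q$ and a map $\delta_D\colon D\times Q\to D\times Q$. At a vertex with labels $D$, this map turns the half-edge of arrival and the state into a half-edge of departure and a new state. A \emph{configuration} is a directed edge together with a state, and a \emph{run} is a sequence of successive configurations. Note that an automaton does not see the lengths of edges.

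We colour small pieces of graphs by what an algorithm does on them, and then build a bad graph from pieces of one colour. This method is used against memoryless routing in \cite{convex} and by Chen, Devroye, Dujmovi\'c and Morin \cite{cddm}. The use of Ramsey's theorem to make an algorithm depend only on the order of its inputs is standard; see \cite{fl}.

\begin{lemma}\label{lem:ramsey}
For every local routing algorithm $\A$ with $q$ headers and every $n$, there is a $q$-state automaton $Z$ with the following property. Every maze with at most $n$ vertices can be drawn, and its exit joined by a path to a new vertex $t$, so that the result is a plane graph with $O(n)$ vertices in which $\A$, routing to $t$, moves like $Z$ at every vertex of the maze other than the exit.
\end{lemma}

\begin{proof}
Let $t=(0,0)$. Take two triples $x^-<x<x^+$ and $y^-<y<y^+$ of positive multiples of $8$. Each set $D$ of directions gives $(x,y)$ a set of neighbours among $(x^\pm,y)$ and $(x,y^\pm)$. Record the direction and header that $\A$ returns at $(x,y)$ for every $D$, every direction of arrival and every header, and also for a newly created packet. This record is an automaton with states $\{1,\ldots,q\}$, and we use it as the colour of the pair of triples.

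There are finitely many colours. By the product Ramsey theorem \cite{grs}, there are sets $X$ and $Y$ of size $n+2$ such that all pairs of a triple from $X$ and a triple from $Y$ have the same colour $Z$. Draw the maze. Then move its $x$-coordinates into $X$ and its $y$-coordinates into $Y$, keeping their order and avoiding the extreme elements of $X$ and $Y$. No crossing is created, and $\A$ now moves like $Z$.

Finally, consider the points within $L_\infty$-distance $2$ of the drawing. The outer boundary of this set is an orthogonal polygon with $O(n)$ corners. Prolong the edge of the exit by $2$ units to reach this polygon, follow the polygon to its leftmost side, go west to the $y$-axis, and go south to $t$.
\end{proof}

\section{A Lower Bound for Any Algorithm}

The plan is to run the automaton on a small graph with two inner faces, where its run becomes periodic. We unroll this run onto an infinite tree and then close it up again in a new way, so that it misses an exit. The closed-up graph will be drawable except for errors in the turning of its faces. These errors will be multiples of a number $g$ of our choice, and we remove them by adding spirals that the automaton does not notice.

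We use two facts about turning. First, attaching a tree inside a face does not change the turning of that face. (Check this for one leaf and use induction.) Second, joining two stubs of one face preserves planarity and splits the face in two. Since two reversals disappear, the turnings of the two new faces add up to the old turning plus $1$. Hence
\begin{equation}\label{eq:split}
\text{cutting off a face of turning $1$ leaves the turning of the rest unchanged.}
\end{equation}

\subsection{Pipes and Diagrams}\label{sec:diagrams}

A \emph{pipe} is a compass tree with exactly two stubs, a \emph{bottom} that points south and a \emph{top} that points north. Its \emph{twist} is the turning of the path from bottom to top, and $|W|$ denotes the number of vertices of a pipe $W$. Pipes are concatenated from bottom to top, and their twists add. Let $L$ and $R$ be the paths made of four left turns and of four right turns. Their twists are $1$ and $-1$.

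Fix a pipe $\Pi$ of twist $0$. The \emph{base} $B$ consists of two squares that share a vertical side, with a copy of $\Pi$ inserted in each of the three vertical sides. Let $a$ be the edge that leads down from the left pipe to the lower left corner. Let $b$ be the edge that leads up from the lower right corner to the right pipe. Both are directed counterclockwise around their squares. Cutting $a$ and $b$ leaves a tree with four stubs, which we call a \emph{cell}.

A \emph{diagram} is a connected directed graph with arcs labelled $a$ and $b$, in which each node has at most one incoming and one outgoing arc of each label. We regard it as a compass graph by putting a cell at each node and joining stubs as the arcs prescribe. A walk in a diagram spells a word in $a^{\pm1},b^{\pm1}$. The table below, read off from $B$, describes the passage through a cell between two consecutive letters that do not cancel.
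\[
\begin{array}{l|ccccc}
\text{letters} & aa,\ bb & ab,\ ba & \text{opposite signs} & (ab)^{-1},\ (ba)^{-1} & (aa)^{-1},\ (bb)^{-1}\\ \hline
\text{turning} & 1 & 1/2 & 0 & -1/2 & -1\\
\text{stubs on the right} & 2 & 0 & 1 & 2 & 0
\end{array}
\]
The last row counts how many of the cell's two other stubs are to the right of the walk.

Suppose that a cyclically reduced word $u$ uses both $a$ and $b$, and that its maximal cyclic blocks of one letter have exponents $m_1,m_2,\ldots$. By the table, a closed walk spelling $u$ has turning
\begin{equation}\label{eq:theta}
\theta(u)=\sum_i\left(m_i-\tfrac12\operatorname{sgn}m_i\right).
\end{equation}
Call a cyclically reduced word \emph{simple} if, up to a cyclic shift, it is $a^k$, $b^k$ or $(ab)^k$ for an integer $k$. By the table, a word that is not simple has two cyclically consecutive letters that leave a stub on the right.

A finite diagram, possibly with some of its pipes replaced by other pipes, is \emph{sound} if it is drawable and has a stub on its outer face. Attaching a new cell at a stub preserves soundness. Capping all stubs of a sound diagram gives a maze whose exit is one of the caps.

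Let $T$ be the infinite diagram that is a tree and has four arcs at every node. For a finite diagram $H$, let $\hat H$ be obtained by attaching infinite trees until every node has four arcs. There are covering maps $T\to\hat H\to B$, and the first can be chosen to send any given node to any given node. These maps preserve the labels at each vertex, so runs lift and project along them.

Consider a periodic run of a $q$-state automaton in $B$. One period crosses the edges $a$ and $b$ at most $4q$ times, since they carry $4q$ configurations. The \emph{word} of the run is the cyclic reduction $u$ of the word spelled by one period. Lift the run to $T$. If $u$ is empty, the lift is periodic and visits at most $4q+1$ cells. Otherwise, advancing the lift by one period amounts to applying an automorphism $\gamma$ of $T$. This automorphism translates a bi-infinite path spelling $\cdots uuu\cdots$, the \emph{axis}, by distance $|u|$. The reduced word of a period is $zuz^{-1}$ with $|z|\le 2q$. So there is a node $x$ on the axis such that
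\begin{equation}\label{eq:near}
\text{during period $j$, the lift stays within distance $6q$ of $\gamma^jx$.}
\end{equation}
All distances are measured in arcs of the diagram.

Now let $H$ be a diagram with a closed walk that spells $u^J$, up to a cyclic shift. Map $T$ to $\hat H$ so that the axis winds around this walk. The image of the lift repeats after $J$ periods, so it visits at most $4qJ+1$ cells. We say that the run has been \emph{wound onto} $H$.

\subsection{Closing Up a Word}

A single cycle spelling a power of $u$ need not have the right turning, even modulo $g$. The next lemma corrects this by adding curls, each of which changes the turning by one. A \emph{span} of a closed walk is a path that the walk traverses exactly once and whose interior nodes have degree $2$ in the diagram.

\begin{lemma}\label{lem:close}
Let $u$ be a cyclically reduced word that is not simple, let $g\ge1$, and let $N\ge4$ be a multiple of $g$. There are a diagram $H$, a closed walk through all of its arcs that spells a cyclic shift of $u^J$ with $1\le J\le 2gN$, and at most $2g$ internally disjoint spans of length at least $(N-2)|u|$, with the following property.

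On each span, pick any pipe through which the walk passes in an interior cell. Then one can assign to each picked pipe a multiple of $g$, of absolute value at most $2gN|u|$, so that $H$ becomes sound when the picked pipes are replaced by arbitrary pipes with these twists.
\end{lemma}

\begin{proof}
\emph{Case 1: some letter of $u$ is cyclically followed by itself.} We may shift $u$, read it backwards as $u^{-1}$, and exchange the names $a$ and $b$. So assume that $u=a^mw$, where $m\ge2$ and $w$ begins and ends with $b^{\pm1}$. Choose $c\in\{1,\ldots,g\}$ with $c\equiv-1\pmod g$. Start with a \emph{main cycle} spelling
\[
 \left(a^{m-1}\,wu^{N-1}\right)^c .
\]
Let $p_1,\ldots,p_m$ be the nodes of one of the $c$ displayed factors $a^{m-1}$. Add new nodes $p_0$ and $p_{m+1}$, arcs $p_0p_1$ and $p_mp_{m+1}$ labelled $a$, and a new path from $p_{m+1}$ to $p_0$ spelling $wu^{N-1}$. Do this for each of the $c$ factors. The result is a diagram, because the main cycle enters $p_1$ and leaves $p_m$ along arcs labelled $b$. The spans are the $2c$ paths that spell $wu^{N-1}$.

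The closed walk goes from $p_1$ to $p_{m+1}$, along the new path to $p_0$, on to $p_m$, and along the main cycle to the next $p_1$. This portion spells $u^{2N}$, so $J=2cN$.

By (\ref{eq:theta}), the main cycle has turning $c(N\theta(u)-1)\equiv1\pmod g$. Use one of its picked pipes to make the turning exactly $1$, and give twist $0$ to its other picked pipes. Before the new paths are added, the faces to its left and right have turning $1$ and $-1$.

Each cycle $p_0,\ldots,p_{m+1},\ldots,p_0$ spells $au^N$ and has turning $N\theta(u)+1\equiv1\pmod g$. Use its picked pipe to make the turning exactly $1$. A walk spelling $aa$ has both $b$-stubs on its right. Therefore the arcs $p_0p_1$ and $p_mp_{m+1}$ attach on the left of the main cycle, and the new cycle has only trees attached on its left. So each new cycle cuts off a face of turning $1$ from the face on the left of the main cycle. By (\ref{eq:split}), the result is drawable.

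\emph{Case 2: the letters of $u$ alternate between $a^{\pm1}$ and $b^{\pm1}$.} Let $(s_i)_{i\in\mathbb Z}$ be the exponents in $\cdots uuu\cdots$. They are not all equal, since $u$ is not simple. We claim that there are $i$ and $1\le r\le|u|$ such that
\begin{equation}\label{eq:pal}
 s_{i-j}=-s_{i+j}\quad(1\le j<r),\qquad s_{i-r}=s_{i+r}=-s_i .
\end{equation}
There are finitely many sequences of the forms $\pm(s_{i+1},s_{i+2},\ldots)$ and $\pm(s_{i-1},s_{i-2},\ldots)$. Let $F$ be the lexicographically largest. The claim is invariant under negating and reversing $s$, so assume that $F=(s_{i+1},s_{i+2},\ldots)$. If $s_i=1$, then $(1,F)\le F$, which forces $F$ to be constant. Hence $s_i=-1$. Let $r\ge1$ be least with $s_{i-r}=s_{i+r}$. By periodicity, $r\le|u|$. The sequences $F$ and $-(s_{i-1},s_{i-2},\ldots)$ first differ in position $r$, so the maximality of $F$ gives $s_{i+r}=1$. This proves (\ref{eq:pal}).

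After a cyclic shift we can therefore write $u^N=wew^{-1}z$. Here $e$ is a letter with exponent $s_i$, $|w|=r-1$, and $z$ begins and ends with the same letter, whose exponent is $-s_i$. In $\theta(u^N)$, the contributions of $w$ and $w^{-1}$ cancel, while $e$ and the two end letters of $z$ contribute $-s_i/2$ in total. In $\theta(z)$, the two end letters form one block, which contributes $-3s_i/2$. Thus $\theta(z)=N\theta(u)-s_i$.

Choose $c\in\{1,\ldots,g\}$ with $-cs_i\equiv1\pmod g$, and take a main cycle spelling $z^c$. The copies of $z$ are the spans. At the start of each copy, attach a path spelling $w$ that ends in a loop spelling $e$. This is a diagram, since the letters of $u$ alternate, and it has a closed walk spelling $(wew^{-1}z)^c=u^{cN}$. The main cycle has turning $1$ modulo $g$, and we correct it to $1$ as before. Each loop cuts off a copy of an inner face of $B$, which has turning $1$. By (\ref{eq:split}), the result is drawable.

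In both cases the outer face is on the right of the main cycle. A span of the main cycle contains every pair of cyclically consecutive letters of $u$, so it has a stub on that side. Each corrected cycle has at most $gN|u|+1$ arcs, and each of its cells contributes at most $1$ to the absolute value of its turning. This gives the bound on the twists.
\end{proof}

Two kinds of simple words need no correction. For the empty word, a single node is a sound diagram. For a nonzero power of $a$ or of $b$, a single node with one loop is sound, because both remaining stubs lie outside the loop.

\subsection{The Lower Bound}

\begin{theorem}\label{thm:any}
For every local routing algorithm $\A$ with $q\ge2$ headers, there is a plane graph with $2^{O(q\log q)}$ vertices for which $\A$ does not work. Hence an algorithm that works for all plane graphs with at most $n$ vertices uses $\Omega(\log\log n)$ header bits.
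\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ramsey}, it suffices to find, for each $q$-state automaton, a maze of size $2^{O(q\log q)}$ and a starting vertex from which the automaton never reaches the exit.

The \emph{behaviour} of a pipe records, for each end and each state in which the automaton may enter, the end and state in which it leaves, or the fact that it never leaves. There are at most $\beta=(2q+1)^{2q}$ behaviours, and the behaviour of a concatenation is determined by those of its parts. So the behaviours of $L^i$ are periodic for $i\ge\beta$, with period at most $\beta$, and the same holds for $R^i$. Let $g\le\beta^2$ be the product of the two periods, and let $\Pi=L^\beta R^\beta$. For every $k\ge0$, the pipes $L^{\beta+kg}R^\beta$ and $L^\beta R^{\beta+kg}$ behave like $\Pi$ and have twists $kg$ and $-kg$.

Start the automaton at a corner of $B$. After at most $4q$ crossings of $a$ and $b$, its run becomes periodic, with some word $u$. We choose a diagram $H$ as follows.
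\begin{itemize}
\item If $u$ is empty or a power of $a$ or of $b$, use the one-node diagram above.
\item If $u$ is a nonzero power of $ab$, up to a shift, use a cycle spelling $(ab)^{2g-1}$. Its turning is $2g-1$, and we replace one pipe to make it $-1$. The face on its left is then the outer face, and it contains all the stubs.
\item Otherwise, use Lemma~\ref{lem:close} with $N=4g$.
\end{itemize}
Wind the run onto $H$, lifting its initial part as well. Add to $H$ the $O(qg^2)$ cells of $\hat H$ that the run visits. Make the required replacements with pipes that behave like $\Pi$, and cap all stubs. The result is a maze of size $(q\beta)^{O(1)}$. The run is unchanged outside the replaced pipes, so it never reaches a cap.
\end{proof}

\begin{corollary}
No local routing algorithm with finitely many headers works for all connected unit disk graphs, even if their vertices are required to have integer coordinates.
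\end{corollary}

\begin{proof}
All vertices in Lemma~\ref{lem:ramsey} have even coordinates. If we subdivide the edges at every integer point, we therefore obtain the unit disk graph of the resulting points. In each subdivided edge of the maze, call the unit edge just above or just to the right of the midpoint its \emph{gate}.

Change the colouring in the proof of Lemma~\ref{lem:ramsey} as follows. For a packet that crosses a gate towards $(x,y)$, or is created at $(x,y)$, record the next gate that it crosses and its header at that time. Record an arbitrary move if it never crosses another gate. This record depends only on the two triples, so the same proof yields an automaton $Z$. In the subdivided maze, the packet follows a run of $Z$ unless it gets stuck between gates. In the maze of Theorem~\ref{thm:any}, it fails to reach $t$ either way.
\end{proof}

\section{A Lower Bound for Self-Stabilizing Algorithms}

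The maze in Theorem~\ref{thm:any} is large because $g$ is large. An automaton can sweep back and forth along a spiral and count its turns modulo a different prime on each sweep. If it passes only once, however, then a polynomial $g$ is enough to fool it.

In this section we make the automaton pay for sweeping. We build the spirals from copies of a pipe $W$. Either some run passes through many copies only once, and we obtain a small maze, or at least half of all the passages through some copy are later undone. In the second case, that copy and its surroundings form a new pipe that lets only half as many states through. This can happen only $O(\log q)$ times.

\subsection{Reversible Automata}

An automaton is \emph{reversible} if every $\delta_D$ is a bijection. In a compass graph without stubs, each configuration then lies on exactly one bi-infinite run, and in a finite graph all runs are periodic. The next lemma is the Euler tour simulation of Sipser \cite{sipser} and of Lange, McKenzie and Tapp \cite{lmt}.

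\begin{lemma}\label{lem:rev}
For every $q$-state automaton $Z$ there is a reversible $2q$-state automaton $Z'$ such that, in every maze, each run of $Z'$ visits all vertices of some periodic run of $Z$.
\end{lemma}

\begin{proof}
Write $f(c)$ for the configuration of $Z$ that follows $c$. Order the preimages of each configuration by a fixed order on directions and states. For each $c$, the automaton $Z'$ has a configuration $c^+$ on the same directed edge and a configuration $c^-$ on the opposite one. Its moves are these.
\begin{itemize}
\item From $c^+$ it goes to $d^-$, where $d$ is the next preimage of $f(c)$ after $c$. If there is none, it goes to $f(c)^+$.
\item From $c^-$ it goes to $d^-$, where $d$ is the first preimage of $c$. If there is none, it goes to $c^+$.
\end{itemize}
Each rule depends only on the map $\delta_D$ of the vertex being entered. Each configuration that leaves this vertex is produced exactly once, so $Z'$ is reversible.

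Call $c$ \emph{cyclic} if it lies on a cycle of $f$. If $c$ is not cyclic, then $Z'$ goes from $c^-$ around the finite tree of iterated preimages of $c$ and arrives at $c^+$. From there it reaches either $f(c)^+$ or $d^-$ for a cyclic $d$. So every run contains $c^+$ or $c^-$ for some cyclic $c$. A cyclic configuration has exactly one cyclic preimage. Hence, for cyclic $c$, the run leads from $c^+$ to $f(c)^+$, and from $c^-$ to $d^-$, where $d$ is the cyclic preimage of $c$. In both cases it goes around the whole cycle.
\end{proof}

Fix a reversible automaton with $q\ge2$ states. A \emph{visit} to a pipe is a maximal part of a run inside it. By reversibility, a run that enters a pipe also leaves it. A visit is a \emph{traversal} if it enters at one end and leaves at the other. The \emph{width} $r(W)\le q$ of a pipe $W$ is the number of states that begin an upward traversal. The $2q$ ways of entering $W$ correspond bijectively to the $2q$ ways of leaving it, so exactly $r(W)$ states begin a downward traversal.

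For a pipe $W$ of twist $0$, we now put
\[
 m=2q^2+1,\qquad \Pi=(WL)^m(WR)^m ,
\]
and we build $B$ and $T$ from this $\Pi$. The factors $(WL)^m$ and $(WR)^m$ are the two \emph{halves} of $\Pi$.

\begin{lemma}\label{lem:pump}
Suppose that a run in $T$ traverses a copy of $\Pi$, and that in each half of this copy it traverses at least $q+1$ copies of $W$ exactly once. Then there is an integer $1\le g\le m^2$ with the following property. For every integer $k$, there is a pipe of twist $kg$ and size at most $(1+|k|g)|\Pi|$ on which each of the run's visits to this copy of $\Pi$ would end at the same end and in the same state as it does on $\Pi$.
\end{lemma}

\begin{proof}
A traversal of $\Pi$ traverses every copy of $W$, so the run traverses $\Pi$ only once. Say that it does so upwards; the other case is symmetric. Since $T$ is a tree, all earlier visits enter at the bottom and all later visits enter at the top.

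Number the copies of $W$ from the bottom. Among those in the lower half that are traversed exactly once, there are two, $i<j$, whose traversals end in the same state. Lengthen the lower half by $j-i$ blocks $WL$. The earlier visits never get above copy $i$, and the later visits never get below copy $j$. The new pipe has the same prefix up to copy $i$ and the same suffix from copy $j$ on, so these visits are unaffected.

Consider the traversal of $\Pi$. From the end of its traversal of copy $i$ to the end of its traversal of copy $j$, it stays between the bottom of copy $i$ and the top of copy $j$. In the new pipe, this part of the run is followed by a translate of itself, $j-i$ blocks higher. The rest of the original traversal never gets below copy $j$, so it is then reproduced on the common suffix.

The same argument applies to any positive multiple of $j-i$ blocks. Likewise, there are $i'<j'$ in the upper half such that we can add any positive multiple of $j'-i'$ blocks $WR$. Take $g=(j-i)(j'-i')$.
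\end{proof}

\subsection{Halving the Width}

\begin{lemma}\label{lem:halve}
There is an absolute constant $C$ such that, for every pipe $W$ of twist $0$, at least one of the following exists:
\begin{enumerate}
\item[(a)] a maze with at most $q^C|W|$ vertices in which some periodic run misses the exit;
\item[(b)] a pipe $W'$ of twist $0$ with $|W'|\le q^C|W|$ and $r(W')\le r(W)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cell has $O(q^2|W|)$ vertices. Suppose that the word of some run in $B$ is empty or is a power of $a$ or of $b$. Wind this run onto the corresponding one-node diagram, add the cells that it visits, and cap the stubs. This gives (a). So assume that there is no such run. Then every run in $T$ has an axis and visits each cell only finitely often.

Fix a cell $y$ of $T$, and let $\Pi_y$ be its middle pipe. Let $\mathcal R$ be the set of runs in $T$ that traverse $\Pi_y$ an odd number of times. Distinct runs enter $\Pi_y$ in distinct configurations, so $|\mathcal R|\le2q$. The two ends of a run in $\mathcal R$ lie on opposite sides of $\Pi_y$, so its axis passes through $\Pi_y$. An axis that spells a power of $ab$ passes through no middle pipe. Hence no run in $\mathcal R$ has a simple word.

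\emph{Case 1: some run in $\mathcal R$ satisfies the hypothesis of Lemma~\ref{lem:pump} on $\Pi_y$.} Let $g$ be given by that lemma, and let $u$, $\gamma$ and $x$ be as in Section~\ref{sec:diagrams}. The run visits every translate $\gamma^i\Pi_y$ in the same way as it visits $\Pi_y$. Apply Lemma~\ref{lem:close} with $N=30qg$, and wind the run onto the resulting diagram $H$.

Each span has length at least $28q|u|$. So, as the axis passes along the span, some translate of $y$ is mapped to a node $y'$ at distance more than $12q$ from both ends of the span. Pick the middle pipe of $y'$. The ball of radius $12q$ around $y'$ in $\hat H$ is a tree, and it meets $H$ only in this span.

We claim that every visit of the wound run to $y'$ is the image of a visit to a translate of $y$. Suppose that during period $j$ the run in $T$ is in a cell $z$ that maps to $y'$. By (\ref{eq:near}), the image of $\gamma^jx$ is within distance $6q$ of $y'$, and so it lies on the span. The closed walk passes along the span only once. Hence the axis contains a translate of $y$ that maps to $y'$ and is within distance $6q$ of $\gamma^jx$. This translate is within distance $12q$ of $z$. The covering map is injective on the ball of radius $12q$ around it, because the image of that ball is a tree. So the translate is $z$, which proves the claim.

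We may therefore replace the picked pipes by pipes from Lemma~\ref{lem:pump}, with the twists required by Lemma~\ref{lem:close}, and the wound run does not change outside them. Add the cells that the run visits and cap all stubs. The run is periodic and reaches no cap. Since $g$, $N$, $J$ and $|u|$ are all bounded by fixed powers of $q$, this gives (a).

\emph{Case 2: no run in $\mathcal R$ satisfies that hypothesis.} Then each run in $\mathcal R$ has a half of $\Pi_y$ in which it traverses at most $q$ copies of $W$ exactly once. One half serves for a set $\mathcal R'\subseteq\mathcal R$ with $|\mathcal R'|\ge|\mathcal R|/2$. This half contains $m>q|\mathcal R'|$ copies of $W$. So it contains a copy $W_0$ that no run in $\mathcal R'$ traverses exactly once.

Taken together, the runs in $T$ traverse $W_0$ exactly $2r(W)$ times, once for each configuration that begins a traversal. A run traverses $W_0$ an odd number of times if and only if it belongs to $\mathcal R$. So each run in $\mathcal R'$ makes at least three traversals, each other run in $\mathcal R$ makes at least one, and each remaining run makes none or at least two. The runs that traverse $W_0$ thus do so at least twice on average, and there are at most $r(W)$ of them.

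Call a traversal of $W_0$ \emph{final} if it is the last one made by its run. There are at most $r(W)$ final traversals. So in one of the two directions, say upwards, there are at most $r(W)/2$.

Every other upward traversal is followed by a downward one, and this happens soon. Indeed, $k$ periods after a moment at which it is in $y$, a run is at distance at least $k$ from $y$, and it crosses at most $4q$ arcs in one period. After $4q+1$ periods it can no longer return to $y$. So it visits at most $4q(4q+1)\le20q^2$ other cells between the two traversals.

Cut $T$ at the bottom of $W_0$ and keep the side that contains $W_0$. Of this side, keep only what lies in $y$ or in one of the at most $20q^3$ cells visited between a non-final upward traversal and the next downward one. The result is a finite tree that has the bottom of $W_0$ as a stub, and at least one other stub. Extend one of the other stubs by a path of left turns or of right turns, so that it points north and the turning from the bottom of $W_0$ to it is $0$. Cap the remaining stubs. We obtain a pipe $W'$ of twist $0$ and size $O(q^5|W|)$.

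An upward traversal of $W'$ begins with an upward traversal of $W_0$. If the latter is not final, then the automaton moves exactly as it did in $T$, reaches none of the other stubs, and leaves through the bottom. Therefore $r(W')\le r(W)/2$, which gives (b).
\end{proof}

\begin{theorem}\label{thm:stab}
Let $q\ge2$. For every $q$-state automaton, there is a maze with $q^{O(\log q)}$ vertices in which some periodic run misses the exit. For every local routing algorithm with $q$ headers, there is a plane graph with $q^{O(\log q)}$ vertices on which it is not self-stabilizing. Hence an algorithm that is self-stabilizing on all plane graphs with at most $n$ vertices uses $\Omega(\sqrt{\log n})$ header bits.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rev}, it suffices to prove the first statement for a reversible automaton with $2q$ states. Start with the pipe that has a single vertex, and apply Lemma~\ref{lem:halve} repeatedly. Each application multiplies the size by at most $(2q)^C$. After at most $\lfloor\log_2(2q)\rfloor+1$ applications, we have either the required maze or a pipe of width $0$. In the latter case, cap both ends of the pipe and let the top cap be the exit. A run through the bottom cap is periodic and never reaches the top.

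The size bound depends only on $q$, so we can apply Lemma~\ref{lem:ramsey} with this bound as $n$. A configuration on the periodic run specifies a previous vertex, a current vertex and a header from which the packet circulates forever without reaching $t$. With $h$ header bits, the graph has $2^{O(h^2)}$ vertices, which gives the last statement.
\end{proof}

\section{Conclusions}

Deterministic local routing on plane graphs cannot be done with headers of constant size, and self-stabilizing routing needs between $\Omega(\sqrt{\log n})$ and $O(\log n)$ bits. We have not determined the exact number of bits in either setting.

\begin{op}
Does a bound of the form $(\log n)^{\Omega(1)}$ hold without self-stabilization? Lemma~\ref{lem:halve} does not give this, because the run that it closes up need not be reachable by a newly created packet.
\end{op}

\begin{op}
Can the maze in Theorem~\ref{thm:stab} be made polynomial in $q$? This would show that self-stabilizing routing on plane graphs needs $\Theta(\log n)$ bits.
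\end{op}

\end{document}
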